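\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\def\C{\mathbb{C}}
\def\Fl{\operatorname{Fl}}
\def\pos{\operatorname{pos}}
\def\codim{\operatorname{codim}}
\def\wt{\operatorname{wt}}
\def\sP{\#\mathsf{P}}
\def\mO{\mathsf{O}}
\def\mU{\mathsf{U}}
\def\mD{\mathsf{D}}

\title[Orthogonal triples and Schubert structure constants]{Orthogonal triples, lattice paths, and Schubert structure constants in types B and C}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a positive rule for the intersection number of three Schubert classes on any flag variety of type B or C, provided that the three signed permutations have increasing positive entries. This includes all triples of vexillary signed permutations. The rule is a sum over lattice paths, and each path contributes a power of two times an explicit intersection number of type A. Together with a theorem of Hodges and Yin, it shows that these structure constants are in $\sP$.
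\end{abstract}

\maketitle

\section{Introduction}

Let $Y$ be a variety of partial or complete isotropic flags in a symplectic space of dimension $2n$. Its cohomology ring has a basis of Schubert classes $\sigma_w$ indexed by signed permutations. By Poincar\'e duality, the structure constants for this basis are the numbers
\[c(w_1,w_2,w_3)=\int_Y\sigma_{w_1}\sigma_{w_2}\sigma_{w_3}.\]
They are nonnegative because they count flags, and it is an old problem to find combinatorial objects that they count. Following Pak \cite{Pak}, we ask for membership in $\sP$. That is, the objects should have polynomial size and be recognizable in polynomial time.

In type A this is Stanley's Problem 11 \cite{Sta}, and it has recently been solved. Spink and Tewari \cite{ST} extracted a nonnegative formula with rational weights from Kostant's harmonic forms, Lam \cite{Lam} gave a counting rule, and Hodges and Yin \cite{HY} proved that the structure constants are in $\sP$. Kostant's forms exist in every Lie type, but the two counting rules are specific to type A.

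Much less is known in types B and C. When $Y$ is a Grassmannian of maximal isotropic subspaces, the structure constants are those of the Schur $P$- and $Q$-functions \cite{Pr}, and they count shifted tableaux \cite{Ste}. On other flag varieties there are Pieri rules, in which one factor is a special class \cite{BS,BKT}. There is also Wyser's rule for pairs whose Richardson variety is stable under a spherical Levi subgroup \cite{Wy}.

In this paper we treat every flag variety of type B or C and every triple of \emph{$21$-avoiding} signed permutations, by which we mean those whose positive entries increase. No restriction is placed on the number, the places or the order of the negative entries. These permutations index the Schubert varieties defined by conditions on the intersection of a flag with a fixed maximal isotropic subspace. They include all Schubert varieties in maximal isotropic Grassmannians and, more generally, the vexillary ones of Anderson and Fulton \cite{AF}. Our rule (Theorem~\ref{thm:rule}) writes $c(w_1,w_2,w_3)$ as a positive sum of type A intersection numbers indexed by lattice paths. It follows that these constants are in $\sP$ (Corollary~\ref{cor:sharpP}). We do not obtain a rule for arbitrary triples, and we do not treat type D.

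The proof has two parts. Three transverse Lagrangian subspaces determine a symmetric form on an $n$-dimensional space, as in the theory of the Maslov index. We use this form, together with a reflection in the sense of \cite{BGP}, to replace an isotropic flag by three ordinary flags whose largest members are pairwise orthogonal. We then remove the form by lowering its rank one step at a time. Theorem~\ref{thm:step} is our main technical result. It says that the variety of orthogonal triples breaks into at most five pieces, each built from a smaller variety of the same kind. Degenerations of quadratic forms were used by Brion \cite{Br} and by Coskun \cite{Co} to find the type A classes of varieties of single flags or subspaces, and our powers of two have the same origin as theirs. The new point here is that three subspaces degenerate together, and their common intersection may grow in the limit.

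The reason the method ends in type A is that the three subspaces interact only through this common intersection. Over the whole degeneration the intersections form a single flag, and each of the original conditions becomes a Schubert condition on that flag. Extending the rule to all triples would require a substitute for this property.

\section{Background}

We work over $\C$ and write $[n]=\{1,\dots,n\}$. For a sequence $a_1,a_2,\dots$ we put $\Delta a_i=a_{i+1}-a_i$. We use Kleiman's theorem \cite{Kl} that general translates meet properly and generically transversally, and we follow \cite{Fu} for intersection theory.

\subsection{Schubert varieties of type A}
Let $L$ be a vector space of dimension $n$ with a complete flag $E_\bullet$. The \emph{position} of a subspace $H$ is
\[\pos(H)=\{q\in[n]: H\cap E_q\neq H\cap E_{q-1}\}.\]
If $K\subsetneq H$, then $\pos(K)\subsetneq\pos(H)$, and a general vector $v\in H$ satisfies
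\begin{equation}\label{eq:greedy}
\pos(K+\C v)=\pos(K)\cup\{\max(\pos(H)\setminus\pos(K))\}.
\end{equation}
Indeed, if $q$ is this maximum, then $H=K+(H\cap E_q)$, while $K+(H\cap E_{q-1})$ is a hyperplane in $H$.

For $0\le d_1\le\dots\le d_r\le n$, let $\Fl(d_\bullet)$ be the variety of flags $H_1\subseteq\dots\subseteq H_r\subseteq L$ with $\dim H_i=d_i$. Note that we allow repetitions. A \emph{chain} of type $d_\bullet$ is a sequence $S=(S_1\subseteq\dots\subseteq S_r)$ of subsets of $[n]$ with $|S_i|=d_i$. The Schubert variety $X_S=X_S(E_\bullet)$ is the closure of the cell of flags with $\pos(H_i)=S_i$ for all $i$. For four chains of the same type we set
\[\langle T^0,T^1,T^2,T^3\rangle=\int_{\Fl(d_\bullet)}[X_{T^0}][X_{T^1}][X_{T^2}][X_{T^3}].\]
This number is zero unless the four codimensions add up to $\dim\Fl(d_\bullet)$.

\begin{thm}[{\cite[Theorem 1.1]{HY}}]\label{thm:HY}
The function sending permutations $u,v,w\in S_n$, given in one-line notation, to the coefficient $c_{u,v}^w$ of $\sigma_w$ in $\sigma_u\sigma_v$ on the complete flag variety of $\C^n$ is in $\sP$.
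\end{thm}

It follows that $\langle T^0,T^1,T^2,T^3\rangle$ is in $\sP$ as well. To see this, pull back $[X_{T^1}]$, $[X_{T^2}]$, $[X_{T^3}]$ and the Schubert class dual to $[X_{T^0}]$ to the complete flag variety. We get Schubert classes indexed by permutations $u_1,u_2,u_3,u_0$, which are read off from the chains. The number in question is $\sum_{z\in S_n}c_{u_1,u_2}^z\,c_{z,u_3}^{u_0}$.

\subsection{Isotropic flag varieties}
Let $V$ be a symplectic space of dimension $2n$, and fix $0<p_1<\dots<p_r\le n$. Let $Y$ be the variety of isotropic flags $F_1\subset\dots\subset F_r$ with $\dim F_i=p_i$. Then
\begin{equation}\label{eq:dimY}
\dim Y=2p_r(n-p_r)+\binom{p_r+1}{2}+\sum_{i<r}p_i\Delta p_i .
\end{equation}
The Schubert varieties of $Y$ are indexed by the set $W^Y$ of signed permutations of $[n]$ whose descents lie in $\{n-p_1,\dots,n-p_r\}$. Here $0$ counts as a descent when $w(1)<0$. Take an isotropic flag $E_1\subset\dots\subset E_n$ and complete it by $E_{n+q}=E_{n-q}^\perp$. The cell of $w$ consists of the flags for which $\pos(F_i)$ is obtained from the last $p_i$ entries of $w$ by the substitutions
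\[a\mapsto n+a,\qquad -a\mapsto n+1-a\qquad (a>0).\]
Its closure $\Omega_w$ has class $\sigma_w$. Its codimension $\ell(w)$ is the number of inversions of $w$ plus the sum of the absolute values of the negative entries.

The corresponding variety of isotropic flags in an orthogonal space of dimension $2n+1$ has Schubert classes $\sigma^B_w$ indexed by the same set. We write $c^B(w_1,w_2,w_3)$ for its intersection numbers. There is an isomorphism of rational cohomology rings that sends $\sigma_w$ to $2^{\nu(w)}\sigma_w^B$, where $\nu(w)$ is the number of negative entries \cite{BH}. The class of a point is indexed by a permutation with $p_r$ negative entries, so
\begin{equation}\label{eq:BC}
c(w_1,w_2,w_3)=2^{\nu(w_1)+\nu(w_2)+\nu(w_3)-p_r}\,c^B(w_1,w_2,w_3).
\end{equation}

\subsection{Signed permutations avoiding $21$}
We call $w\in W^Y$ \emph{$21$-avoiding} if its positive entries increase from left to right. To any $w\in W^Y$ we attach the chain $S(w)$ with
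\[S_i(w)=\{n+1-a: a>0\text{ and }-a\text{ is among the last }p_i\text{ entries of }w\}.\]
It records the positions of the subspaces $F_i\cap E_n$ for $F_\bullet$ in the cell of $w$.

\begin{ex}\label{ex:perms}
Let $n=4$ and $p_\bullet=(2,4)$, so that $\dim Y=14$. We write $\bar a$ for $-a$. The permutation $\bar3\,2\,\bar1\,4$ has length $5$ and chain $(\{4\},\{2,4\})$, which we abbreviate to $(4,24)$. The permutation $1\,3\,\bar2\,4$ has length $4$ and chain $(3,3)$. Both are $21$-avoiding.
\end{ex}

\begin{lemma}\label{lem:lower}
Let $w\in W^Y$ be $21$-avoiding, and let $S=S(w)$ have type $h_\bullet$. Then $F_\bullet\in\Omega_w$ if and only if there is a flag $H_\bullet\in X_S$ in $E_n$ with $H_i\subseteq F_i$ for all $i$. Moreover,
\begin{equation}\label{eq:length}
\ell(w)=\codim X_S+h_r(n-p_r)+\binom{h_r+1}{2}+\sum_{i<r}h_i(\Delta p_i-\Delta h_i).
\end{equation}
\end{lemma}

\begin{proof}
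Consider the variety of such pairs $(H_\bullet,F_\bullet)$. Given $H_\bullet$, we choose an isotropic subspace $F_r/H_r$ of $H_r^\perp/H_r$, and then $F_i/H_i\subseteq F_{i+1}/H_i$ for decreasing $i$. So the variety is irreducible and projective, and its dimension is $\dim Y$ minus the right side of \eqref{eq:length}. Its image in $Y$ is Borel-stable, hence a Schubert variety.

The image contains the cell of every $w'$ with $S(w')=S$. On these cells $\dim(F_i\cap E_n)=h_i$. Hence $H_i=F_i\cap E_n$ for a general pair. Therefore the map to $Y$ is birational onto its image, and the dense cell of the image belongs to the shortest $w'$ with $S(w')=S$. All such $w'$ have the same negative entries in the same places, so the shortest is $w$.
\end{proof}

\section{Orthogonal Triples}

\subsection{The variety of orthogonal triples}

\begin{defn}
A \emph{state} is a tuple $x=(e;k_1,k_2,k_3;s)$ of nonnegative integers. We put $m=k_1+k_2+k_3$ and call $2e+m+s$ the \emph{size} of $x$. If $L$ is a vector space whose dimension is the size of $x$, we let
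\[M_x(L)=\{(K,H_1,H_2,H_3): K\subseteq H_j\subseteq L,\ \dim K=e,\ \dim H_j=e+k_j\}.\]
For a symmetric bilinear form $b$ on $L$, we let $Z_x(b)\subseteq M_x(L)$ be the subscheme defined by $b(H_i,H_j)=0$ for all $i\neq j$.
\end{defn}

The variety $M_x(L)$ is a tower of Grassmann bundles. We use the same letters for subspaces and for tautological bundles. Let $\mathcal P$ be the quotient of $H_1\oplus H_2\oplus H_3$ in which the three copies of $K$ are identified. Let
\[\mathcal N=H_1H_2+H_1H_3+H_2H_3\subseteq S^2\mathcal P.\]
This is the kernel of the surjection $S^2\mathcal P\to\bigoplus_jS^2(H_j/K)$, so it is a vector bundle of rank $\binom{e+1}2+em+\sum_{i<j}k_ik_j$. The map $\mathcal P\to L$ turns $b$ into a section of $\mathcal N^*$ whose zero scheme is $Z_x(b)$. The expected dimension of this scheme is
\begin{equation}\label{eq:d}
d(x)=\dim M_x(L)-\operatorname{rank}\mathcal N=\binom e2+em+\sum_{i<j}k_ik_j+s(e+m).
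\end{equation}
We define
\[\Phi_x=c_{\mathrm{top}}(\mathcal N^*)\cap[M_x(L)].\]
If $\dim Z_x(b)\le d(x)$, then $Z_x(b)$ has pure dimension $d(x)$ and its cycle represents $\Phi_x$ \cite[Section 14.1]{Fu}.

\begin{lemma}\label{lem:nondeg}
If $b$ is nondegenerate, then $Z_x(b)$ is generically reduced of pure dimension $d(x)$.
\end{lemma}

This is contained in Lemma~\ref{lem:strata}(a) below.

\subsection{From isotropic flags to orthogonal triples}
From now on, $w_1,w_2,w_3\in W^Y$ are $21$-avoiding and their lengths add up to $\dim Y$. Let $S^j=S(w_j)$, and put
\[h_{j,i}=|S^j_i|,\qquad \kappa_i=h_{1,i}+h_{2,i}+h_{3,i}-p_i\qquad(1\le i\le r).\]
We call the triple \emph{compatible} if $0\le\kappa_1\le\dots\le\kappa_r$ and $\kappa_i\le h_{j,i}$ for all $i,j$. In this case its \emph{initial state} is
\[x_0=(\kappa_r;\ h_{1,r}-\kappa_r,\ h_{2,r}-\kappa_r,\ h_{3,r}-\kappa_r;\ n-p_r),\]
which has size $n$.

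For a compatible triple, let $\widehat M$ be the variety of quadruples of flags $K_\bullet\in\Fl(\kappa_\bullet)$ and $H_{j,\bullet}\in\Fl(h_{j,\bullet})$ in $L=\C^n$ such that $K_i\subseteq H_{j,i}$ for all $i,j$. Keeping the largest subspaces gives a map $\rho:\widehat M\to M_{x_0}(L)$. This is a tower of Grassmann bundles, since for decreasing $i$ we choose $K_i\subseteq K_{i+1}$ and then $H_{j,i}/K_i\subseteq H_{j,i+1}/K_i$. Let $\tau_j$ be the pullback of $[X_{S^j}]$ along the map that remembers $H_{j,\bullet}$.

\begin{prop}\label{prop:reflect}
If the triple is not compatible, then $c(w_1,w_2,w_3)=0$. If it is compatible, then the degree of $\tau_1\tau_2\tau_3$ equals the dimension of $\rho^*\Phi_{x_0}$, and
\[c(w_1,w_2,w_3)=\int_{\widehat M}\tau_1\tau_2\tau_3\cap\rho^*\Phi_{x_0}.\]
\end{prop}

\begin{proof}
Fix a nondegenerate symmetric form $b$ on $L$, and take $V=L\otimes\C^2$ with the symplectic form $b\otimes\det$. Choose pairwise independent vectors $\varepsilon_1,\varepsilon_2,\varepsilon_3\in\C^2$ with sum zero. The subspaces $L_j=L\otimes\varepsilon_j$ are pairwise transverse Lagrangians. The symplectic group acts transitively on such triples, because the stabilizer of the first two is $GL_n$ and the third is the graph of a nondegenerate symmetric form. So three general isotropic flags may be taken to be $E^j_\bullet\otimes\varepsilon_j$, where the $E_\bullet^j$ are general complete flags in $L$. Let $\Sigma$ be the intersection of the three varieties $\Omega_{w_j}$ for these flags. By Kleiman's theorem it consists of $c(w_1,w_2,w_3)$ points, and they lie in the three dense cells.

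Suppose that flags $H_{j,\bullet}\in X_{S^j}(E^j_\bullet)$ are given, and put
\[G_i=\sum_jH_{j,i}\otimes\varepsilon_j.\]
The space $G_r$ is isotropic exactly when the $H_{j,r}$ are pairwise orthogonal. Since $\sum_jv_j\otimes\varepsilon_j=0$ if and only if $v_1=v_2=v_3$, we have
\begin{equation}\label{eq:G}
\dim G_i=p_i+\kappa_i-\dim(H_{1,i}\cap H_{2,i}\cap H_{3,i}).
\end{equation}
We claim that if $G_r$ is isotropic and $\dim G_i\le p_i$ for all $i$, then equality holds for all $i$. Indeed, the flags $F_\bullet\in Y$ with $G_i\subseteq F_i$ for all $i$ lie in $\Sigma$ by Lemma~\ref{lem:lower}. As in the proof of that lemma, they form a nonempty tower of Grassmann bundles over an isotropic Grassmannian. This tower has positive dimension if some $\dim G_i<p_i$, while $\Sigma$ is finite.

Now let $F_\bullet\in\Sigma$, and define $H_{j,i}$ by $H_{j,i}\otimes\varepsilon_j=F_i\cap L_j$. The claim gives $G_\bullet=F_\bullet$. By \eqref{eq:G}, the subspace $K_i=\bigcap_jH_{j,i}$ has dimension $\kappa_i$. Hence the triple is compatible, and we get a point of the set
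\[\Sigma'=\{(K_\bullet,H_{1,\bullet},H_{2,\bullet},H_{3,\bullet})\in\rho^{-1}Z_{x_0}(b): H_{j,\bullet}\in X_{S^j}(E_\bullet^j)\text{ for all }j\}.\]
Conversely, a point of $\Sigma'$ has $\dim G_i\le p_i$ by \eqref{eq:G}, so $G_\bullet\in\Sigma$ by the claim. Comparing dimensions gives $H_{j,i}\otimes\varepsilon_j=G_i\cap L_j$ and $K_i=\bigcap_jH_{j,i}$. Thus $\Sigma$ and $\Sigma'$ are in bijection.

Next we compare degrees. Write $x_0=(e;k_1,k_2,k_3;s)$, so that $p_r=2e+m$ and $h_{j,r}=e+k_j$. Then
\[2p_rs+\binom{p_r+1}2-\sum_j\left(h_{j,r}s+\binom{h_{j,r}+1}2\right)=d(x_0).\]
By \eqref{eq:dimY} and \eqref{eq:length}, it follows that
\[\sum_j\codim X_{S^j}=d(x_0)+\sum_{i<r}\Big(\sum_jh_{j,i}\Delta h_{j,i}-\kappa_i\Delta p_i\Big).\]
The $i$th summand equals $\kappa_i\Delta\kappa_i+\sum_j(h_{j,i}-\kappa_i)\Delta h_{j,i}$, so the sum over $i$ is the relative dimension of $\rho$. This proves the assertion about degrees.

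By Lemma~\ref{lem:nondeg}, the scheme $\rho^{-1}Z_{x_0}(b)$ is generically reduced and represents $\rho^*\Phi_{x_0}$. Kleiman's theorem for the action of $GL(L)^3$ on $\prod_j\Fl(h_{j,\bullet})$ now shows that the integral equals $|\Sigma'|$.
\end{proof}

\subsection{Moves between states}

\begin{defn}\label{def:moves}
Let $x=(e;k_1,k_2,k_3;s)$ be a state of positive size. If $s>0$, there is one \emph{move} from $x$:
\begin{itemize}
\item[$\mO$:] decrease $s$ by one.
\end{itemize}
If $s=0$, the moves from $x$ are those of the following that leave all entries nonnegative:
\begin{itemize}
\item[$j$:] decrease $k_j$ by one, where $j\in\{1,2,3\}$;
\item[$\mU$:] pass to $(e+1;k_1-1,k_2-1,k_3-1;0)$;
\item[$\mD$:] pass to $(e-1;k_1,k_2,k_3;1)$.
\end{itemize}
The \emph{weight} of $\mD$ is $2$, and every other move has weight $1$.
\end{defn}

Each move $x\to y$ lowers the size by one. Fix a line $\lambda\subseteq L$, and write $A^+$ for the preimage in $L$ of a subspace $A\subseteq L/\lambda$. We attach to the move the variety
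\[C_{xy}=\{((K,H_j),(K',H'_j))\in M_x(L)\times M_y(L/\lambda): K\subseteq K'^+,\ H_j\subseteq H_j'^+\}.\]
Let $\alpha$ and $\beta$ be its projections to $M_x(L)$ and $M_y(L/\lambda)$. The map $\beta$ is a tower of Grassmann bundles, obtained by choosing $K\subseteq K'^+$ and then $H_j/K\subseteq H_j'^+/K$.

The following is our key result. Its proof is given in Section~\ref{sec:degen}.

\begin{thm}\label{thm:step}
For every move $x\to y$, the relative dimension of $\beta$ is $d(x)-d(y)$. For every state $x$ of positive size,
\[\Phi_x=\sum_{x\to y}\wt(x\to y)\,\alpha_*\beta^*\Phi_y .\]
\end{thm}

\begin{ex}
Let $x=(0;1,1,1;0)$. Then $Z_x(b)$ parametrizes triples of pairwise conjugate points for a conic in $\mathbb P^2$. If $a_1,a_2,a_3$ are the hyperplane classes on $(\mathbb P^2)^3$, its class is
\[(a_1+a_2)(a_1+a_3)(a_2+a_3)=\sum_ja_j^2\sum_{i\neq j}a_i+2a_1a_2a_3 .\]
The move $j$ gives the $j$th summand, and on this piece the $j$th point is $\lambda$. The move $\mU$ gives the last term. Here the conic has broken into two lines through $\lambda$, and all three points lie on one of them.
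\end{ex}

\section{Lattice Paths}

\subsection{Four chains from a path}
Let $(w_1,w_2,w_3)$ be a compatible triple. A \emph{path} for the triple is a sequence of moves
\[\gamma=(x_0\to x_1\to\dots\to x_n)\]
from the initial state to the zero state. We record it as a word in the letters $1,2,3,\mO,\mU,\mD$. Let $\mU(\gamma)$ and $\mD(\gamma)$ be the numbers of letters $\mU$ and $\mD$ in this word.

Writing $x_t=(e_t;k_{1,t},k_{2,t},k_{3,t};s_t)$, we extend the sequences $\kappa_\bullet$ and $h_{j,\bullet}$ by
\[\kappa_{r+t}=t+e_t,\qquad h_{j,r+t}=t+e_t+k_{j,t}\qquad(1\le t\le n).\]
The extended sequences are weakly increasing and end with $n$, and $\kappa_i\le h_{j,i}$ for all $i$ and $j$.

\begin{defn}
We define four chains $T^0(\gamma),\dots,T^3(\gamma)$ of type $(\kappa_1,\dots,\kappa_{r+n})$.
\begin{enumerate}[(a)]
\item For $j=1,2,3$, first extend $S^j$ to a chain of type $(h_{j,1},\dots,h_{j,r+n})$ by always adding the largest missing elements of $[n]$. Then, starting from $T^j_0=\emptyset$, obtain $T^j_i$ from $T^j_{i-1}$ by adding the largest elements of $S^j_i\setminus T^j_{i-1}$ until the size is $\kappa_i$.
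\item Put $T^0_{r+n}=[n]$. For decreasing $i$, let $t=\max(i-r,0)$, and obtain $T^0_i$ from $[t]$ by adding the largest elements of $T^0_{i+1}\setminus[t]$ until the size is $\kappa_i$.
\end{enumerate}
We set $I(\gamma)=\langle T^0(\gamma),T^1(\gamma),T^2(\gamma),T^3(\gamma)\rangle$.
\end{defn}

\begin{ex}\label{ex:chains}
Continuing Example~\ref{ex:perms}, let $w_1=w_2=\bar3\,2\,\bar1\,4$ and $w_3=1\,3\,\bar2\,4$. Then $\kappa_\bullet=(1,1)$ and $x_0=(1;1,1,0;0)$. For the path $\gamma=12\mD\mO$ the extended sequence $\kappa_\bullet$ is $(1,1,2,3,3,4)$, and
\begin{align*}
&& T^0&=(3,3,13,123,123,1234),\\
S^1&=(4,24,24,234,234,1234), & T^1&=(4,4,24,234,234,1234),\\
S^2&=(4,24,234,234,234,1234), & T^2&=(4,4,34,234,234,1234),\\
S^3&=(3,3,34,234,234,1234), & T^3&=(3,3,34,234,234,1234).
\end{align*}
Here $X_{T^0}$ is the blowup of a plane at a point, and $X_{T^2}$ is the whole flag variety. The divisors $X_{T^1}$ and $X_{T^3}$ cut the blowup in a fiber of its ruling and in a line. So $I(\gamma)=1$.
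\end{ex}

\subsection{Schubert calculus for $21$-avoiding triples}

\begin{thm}\label{thm:rule}
Let $w_1,w_2,w_3\in W^Y$ be $21$-avoiding, with lengths adding up to $\dim Y$. If the triple is not compatible, its intersection numbers in types B and C vanish. Otherwise
\[c(w_1,w_2,w_3)=\sum_\gamma2^{\mD(\gamma)}I(\gamma),\qquad c^B(w_1,w_2,w_3)=\sum_\gamma2^{\mU(\gamma)}I(\gamma),\]
where both sums run over all paths for the triple.
\end{thm}

\begin{proof}
The vanishing follows from Proposition~\ref{prop:reflect} and \eqref{eq:BC}. Every path satisfies $\mD(\gamma)-\mU(\gamma)=\kappa_r$, which is the exponent in \eqref{eq:BC}. So it is enough to prove the first formula.

Fix a complete flag $N_\bullet$ in $L$. Apply Theorem~\ref{thm:step} $n$ times, using the line $N_t/N_{t-1}$ in $L/N_{t-1}$ at step $t$, and then pull back by $\rho$. The class $\Phi$ of the zero state is the class of a point, and proper pushforward commutes with flat pullback. Therefore $\rho^*\Phi_{x_0}$ is the sum over all paths of $2^{\mD(\gamma)}$ times the pushforward of $[Q_\gamma]$, where $Q_\gamma$ is the iterated fiber product of $\widehat M,C_{x_0x_1},\dots,C_{x_{n-1}x_n}$. Replacing subspaces of $L/N_t$ by their preimages in $L$, we see that $Q_\gamma$ is the variety of quadruples of flags with $r+n$ terms satisfying
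\[\dim K_i=\kappa_i,\qquad\dim H_{j,i}=h_{j,i},\qquad K_i\subseteq H_{j,i},\qquad N_t\subseteq K_{r+t}.\]
By Proposition~\ref{prop:reflect} and Theorem~\ref{thm:step}, the degree of $\tau_1\tau_2\tau_3$ is $\dim Q_\gamma$, and
\[c(w_1,w_2,w_3)=\sum_\gamma2^{\mD(\gamma)}\int_{Q_\gamma}\tau_1\tau_2\tau_3 .\]
It remains to show that the last integral is $I(\gamma)$. From here on, all sequences and chains are the extended ones.

The flags $K_\bullet$ with $N_t\subseteq K_{r+t}$ for all $t$ form a tower of Grassmann bundles, built from the largest subspace down. By \eqref{eq:greedy}, this tower is the Schubert variety $X_{T^0}(N_\bullet)$. Let $A_j$ be the variety of pairs $(K_\bullet,H_{j,\bullet})$ with $K_i\subseteq H_{j,i}$ for all $i$. Let $f_j$ and $g_j$ be its projections to $\Fl(\kappa_\bullet)$ and $\Fl(h_{j,\bullet})$. Both are towers of Grassmann bundles, and $Q_\gamma$ is the fiber product of $X_{T^0},A_1,A_2,A_3$ over $\Fl(\kappa_\bullet)$. By \eqref{eq:greedy} again, the extended chain $S^j$ indexes the full preimage of the original Schubert variety, so $\tau_j=g_j^*[X_{S^j}]$. The projection formula gives
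\[\int_{Q_\gamma}\tau_1\tau_2\tau_3=\int_{\Fl(\kappa_\bullet)}[X_{T^0}]\prod_{j=1}^3 (f_j)_*[g_j^{-1}X_{S^j}].\]

The variety $g_j^{-1}X_{S^j}$ is irreducible and Borel-stable. At a general point of it, $K_i$ is obtained from $K_{i-1}$ by adding general vectors of $H_{j,i}$. So its image under $f_j$ is $X_{T^j}$, by \eqref{eq:greedy}. Suppose that the two varieties have the same dimension. By equivariance the map is then a connected unramified covering over the dense cell. That cell is simply connected, so the pushforward is $[X_{T^j}]$. If this happens for all three $j$, the integral equals $I(\gamma)$.

Otherwise one of the pushforwards is zero, and so is the integral. In this case the codimensions of the four varieties $X_{T^j}$ add up to more than $\dim\Fl(\kappa_\bullet)$, so $I(\gamma)=0$ as well.
\end{proof}

\begin{cor}\label{cor:sharpP}
The functions $c(w_1,w_2,w_3)$ and $c^B(w_1,w_2,w_3)$, whose input is a sequence $p_\bullet$ and three $21$-avoiding elements of $W^Y$ in one-line notation, are in $\sP$.
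\end{cor}

\begin{proof}
The condition on lengths and the compatibility of the triple can be checked in polynomial time. A path is a word of length $n$. We can check that a word is a path, and compute its four chains, in polynomial time. A witness consists of a path $\gamma$, a binary string of length $\mD(\gamma)$ in type C or $\mU(\gamma)$ in type B, and a witness for $I(\gamma)$ supplied by Theorem~\ref{thm:HY}.
\end{proof}

\begin{ex}
The triple of Example~\ref{ex:chains} has the six paths
\[12\mD\mO,\quad 21\mD\mO,\quad 1\mD\mO2,\quad 2\mD\mO1,\quad \mD\mO12,\quad \mD\mO21 .\]
The first two have $I(\gamma)=1$. For the next two, $X_{T^0}$ is a curve and two of the other chains index divisors. For the last two, $X_{T^0}$ is a point and $X_{T^3}$ is a divisor. So these four paths contribute nothing, and we get $c=4$ and $c^B=2$.
\end{ex}

\begin{rmk}
For $r=1$ and $p_1=n$, every element of $W^Y$ is $21$-avoiding. Theorem~\ref{thm:rule} then expresses every structure constant of the Schur $P$- and $Q$-functions as a positive sum of type A constants. For instance, when $n=3$ and $w_1=w_2=w_3=\bar2\,1\,3$, only the path $\mU\mD\mO$ contributes. It gives the coefficient $2$ of $Q_{31}$ in $Q_2^2$.
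\end{rmk}

\section{Degeneration of Orthogonal Triples}\label{sec:degen}

We now prove Lemma~\ref{lem:nondeg} and Theorem~\ref{thm:step}. In this section we also need tuples $x=(e;k_1,k_2,k_3;s)$ with $s=-1$ and all other entries nonnegative. The definitions of $M_x(L)$ and $Z_x(b)$ still make sense, and we define $d(x)$ by the right side of \eqref{eq:d}. For a point of $Z_x(b)$, let $R_j=H_j\cap H_j^\perp$ be the radical of $H_j$. It contains $K$, since $K$ lies in the other two subspaces.

\begin{lemma}\label{lem:strata}
Let $b$ be nondegenerate. Define $Z_x^\circ(b)\subseteq Z_x(b)$ as follows.
\begin{enumerate}[(a)]
\item If $s\ge0$, it is the set where $R_1=R_2=R_3=K$. This set is nonempty.
\item If $s=-1$, it is the set where $R_1=R_2=R_3$ has dimension $e+1$. This set is nonempty exactly when all $k_j\ge1$.
\end{enumerate}
In both cases the complement of $Z_x^\circ(b)$ in $Z_x(b)$ is empty or has dimension less than $d(x)$, and the scheme $Z_x(b)$ is smooth of dimension $d(x)$ along $Z_x^\circ(b)$.
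\end{lemma}

\begin{proof}
Each $R_j$ is orthogonal to all three subspaces $H_i$. Hence $R=R_1+R_2+R_3$ is isotropic and $H_j\cap R=R_j$. We stratify $Z_x(b)$ by the numbers
\[a=\dim R-e,\qquad a_j=\dim R_j-e .\]
Put $A=a_1+a_2+a_3$, so that $a\le A\le3a$. The subspaces $(H_j+R)/R$ of $R^\perp/R$ are nondegenerate and pairwise orthogonal, and therefore independent. So the quadruple $(R,H_1+R,H_2+R,H_3+R)$ lies in $Z^\circ_{x'}(b)$ for the state
\[x'=(e+a;\ k_1-a_1,\ k_2-a_2,\ k_3-a_3;\ s+A-2a).\]
In particular, $s+A-2a\ge0$.

For any state $x'=(e';k'_1,k'_2,k'_3;s')$, a point of $Z_{x'}^\circ(b)$ consists of an isotropic subspace $R$ of dimension $e'$ and an orthogonal decomposition of $R^\perp/R$ into four parts of dimensions $k_1',k_2',k_3',s'$. These data depend on $\binom{e'}2+e'(m'+s')$ and on $\sum_{i<j}k_i'k_j'+m's'$ parameters, respectively. So $Z_{x'}^\circ(b)$ is nonempty of pure dimension $d(x')$.

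To recover the original point we choose $K\subseteq R$, and then $H_j/K\subseteq(H_j+R)/K$. Hence the dimension of our stratum exceeds $d(x)$ by at most
\begin{align*}
&d(x')+ea+\sum_jk_j(a-a_j)-d(x)\\
&\qquad=-\frac{3a^2+a}2+2aA-A^2+\sum_{i<j}a_ia_j-s(A-a)\\
&\qquad\le-\frac{(2A-3a)^2}6-\frac a2-s(A-a).
\end{align*}
The inequality uses $\sum_{i<j}a_ia_j\le A^2/3$.

If $s\ge0$, this bound is negative unless $a=0$, and $a=0$ defines $Z^\circ_x(b)$. If $s=-1$, the bound equals $\delta(3-\delta)/6$, where $\delta=2A-3a$. In this case $2a+1\le A\le3a$, so $a\ge1$ and $\delta\ge a+2\ge3$. The bound is therefore negative unless $a=1$ and $A=3$. These values define $Z_x^\circ(b)$, which is the bundle of hyperplanes $K\subset R$ over $Z^\circ_{x'}(b)$ for $x'=(e+1;k_1-1,k_2-1,k_3-1;0)$. Its dimension is $d(x')+e=d(x)$.

It remains to prove smoothness. In case (a), the set $Z_x^\circ(b)$ lies in the open subset of $M_x(L)$ where $\mathcal P\to L$ is injective. On that subset the symmetric forms on $L$ generate $\mathcal N^*$, so the section given by a general form is transverse to zero there. All nondegenerate forms are equivalent under $GL(L)$, so the same holds for $b$.

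In case (b), consider the map of bundles
\[H_1\oplus H_2\oplus H_3\to L\otimes\C^2,\qquad(v_1,v_2,v_3)\mapsto\sum_jv_j\otimes\varepsilon_j\]
on the scheme $Z_x(b)$, with $\varepsilon_j$ as in Proposition~\ref{prop:reflect}. Its image is isotropic. At a point of $Z_x^\circ(b)$ its kernel is a copy of $R$, so its rank is $2e+m-1=\dim L$. Near this point the image thus contains a Lagrangian subbundle. Being isotropic, it equals that subbundle. So the kernel is a subbundle of rank $e+1$, which embeds in every $H_j$ and contains $K$. It follows that $Z_x(b)$ is locally isomorphic, as a scheme, to the bundle of hyperplanes $K\subset R$ over $Z_{x'}(b)$. This is smooth at our point by (a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:step}]
Let $\bar L=L/\lambda$. Choose a nondegenerate symmetric form $\bar b$ on $\bar L$, and let $b_0$ be its pullback to $L$. We will show that $\dim Z_x(b_0)\le d(x)$ and compute the cycle of $Z_x(b_0)$.

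A point of $M_x(L)$ lies in $Z_x(b_0)$ exactly when its image in $\bar L$ lies in $Z_{\bar x}(\bar b)$, where $\bar x$ records the dimensions of the images. We divide $Z_x(b_0)$ into pieces according to which of the four subspaces contain $\lambda$.

Suppose first that $\lambda\not\subseteq K$. Let $J=\{j:\lambda\subseteq H_j\}$ and $\iota=|J|$. Then $\bar x$ is obtained from $x$ by lowering $k_j$ by one for $j\in J$ and replacing $s$ by $s-1+\iota\ge-1$. The lifts of a given point of $Z_{\bar x}(\bar b)$ form a variety of dimension $e+\sum_{j\notin J}k_j$. By \eqref{eq:d},
\begin{equation}\label{eq:excess1}
d(\bar x)+e+\sum_{j\notin J}k_j=d(x)-\iota s-\binom\iota2 .
\end{equation}
If instead $\lambda\subseteq K$, then $\bar x=(e-1;k_1,k_2,k_3;s+1)$, the lift is unique, and
\begin{equation}\label{eq:excess2}
d(\bar x)=d(x)-s .
\end{equation}

By Lemma~\ref{lem:strata}, every piece has dimension at most $d(x)$. Hence the cycle of $Z_x(b_0)$ represents $\Phi_x$. The generic points of its components lie over $Z_{\bar x}^\circ(\bar b)$, in the pieces for which \eqref{eq:excess1} or \eqref{eq:excess2} equals $d(x)$. These are the piece with $J=\emptyset$ and, when $s=0$, the pieces with $|J|=1$ or $\lambda\subseteq K$. We match them with the moves $x\to y$ and compute their multiplicities.

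\medskip
\textbf{Case ($J=\emptyset$).} If $s>0$, then $\bar x$ is the result $y$ of the move $\mO$. If $s=0$, then $\bar x$ has last entry $-1$. By Lemma~\ref{lem:strata}(b), the set $Z_{\bar x}^\circ(\bar b)$ is then nonempty exactly when the move $\mU$ is allowed. It is the bundle of hyperplanes in $K'$ over $Z_y^\circ(\bar b)$, where $y$ is the result of that move.

In both cases, consider the dense open subset of $\beta^{-1}Z_y^\circ(\bar b)$ on which no $H_j$ contains $\lambda$. The map $\alpha$ sends it bijectively onto the part of our piece lying over $Z^\circ_{\bar x}(\bar b)$. Indeed, we recover $H'_j$ as the image of $H_j$, and $K'$ as the common radical of the $H'_j$.

On the open subset of $M_x(L)$ where no $H_j$ contains $\lambda$, the projection to $M_{\bar x}(\bar L)$ is smooth. There $Z_x(b_0)$ is the scheme-theoretic preimage of $Z_{\bar x}(\bar b)$. So the multiplicity is $1$, by Lemma~\ref{lem:strata}.

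\medskip
\textbf{Case ($s=0$ and $|J|=1$).} By symmetry we take $J=\{1\}$. Then $\bar x$ is the result $y$ of the move $1$. The dense open subset of $\beta^{-1}Z_y^\circ(\bar b)$ on which neither $H_2$ nor $H_3$ contains $\lambda$ maps bijectively onto the part of our piece lying over $Z_y^\circ(\bar b)$.

Near a point of this part, the images of $H_2$ and $H_3$ span a subbundle of $\bar L$ of rank $e+k_2+k_3$. Its orthogonal complement has rank $e+k_1-1$, because $s=0$. On the scheme $Z_x(b_0)$, the preimage of this complement in $L$ contains $H_1$. The two bundles have the same rank, so they are equal. Thus $Z_x(b_0)$ is locally contained, as a scheme, in the smooth variety defined by $\lambda\subseteq H_1$ and $\lambda\not\subseteq H_2,H_3$. That variety projects smoothly to $M_y(\bar L)$, and inside it $Z_x(b_0)$ is the preimage of $Z_y(\bar b)$. So the multiplicity is $1$.

\medskip
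\textbf{Case ($s=0$ and $\lambda\subseteq K$).} Here $\bar x$ is the result $y$ of the move $\mD$. The map $\beta$ is an isomorphism, and $\alpha$ identifies $M_y(\bar L)$ with the locus $\lambda\subseteq K$.

Choose a splitting $L=\bar L\oplus\lambda$ and a vector $\eta$ spanning $\lambda$. A point of $M_x(L)$ with $K\not\subseteq\bar L$ can be written uniquely as
\[K=K'\oplus\C(\eta+v),\qquad H_j=H_j'\oplus\C(\eta+v),\]
where $(K',H'_1,H'_2,H'_3)\in M_y(\bar L)$ and $v\in\bar L/K'$. This identifies an open subset of $M_x(L)$ with the vector bundle $\bar L/K'$ over $M_y(\bar L)$. The locus $\lambda\subseteq K$ is its zero section. In these coordinates, the equations of $Z_x(b_0)$ are
\[(K',H_1',H_2',H_3')\in Z_y(\bar b),\qquad\bar b(v,H_j')=0\ \text{ for all }j,\qquad\bar b(v,v)=0 .\]
Over $Z_y^\circ(\bar b)$, the middle equations say that $v$ lies in $(H'_1+H'_2+H'_3)^\perp/K'$. Since the last entry of $y$ is $1$, this is a line bundle on which $\bar b$ is nondegenerate. The last equation therefore cuts out twice its zero section, and the multiplicity is $2$.

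\medskip
We have shown that, for each move, $\alpha$ maps the components of $\beta^{-1}Z_y(\bar b)$ birationally onto components of $Z_x(b_0)$. In particular $\beta$ has relative dimension $d(x)-d(y)$. Each component of $Z_x(b_0)$ arises exactly once in this way, and its multiplicity is the weight of the move. Finally, $\beta^{-1}Z_y(\bar b)$ is generically reduced and represents $\beta^*\Phi_y$, by Lemma~\ref{lem:strata}(a). This proves the formula.
\end{proof}

\end{document}
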